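# The Price of Aligning Interference by Antenna Selection: Exponentially Large Arrays Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leshem and Erez showed that a receiver with two receive chains can null any number of line-of-sight interferers by selecting antennas from a large enough array. We determine how large the array must be for the sum capacity of a $K$-user network to grow linearly in $K$ at a fixed signal-to-noise ratio: the number of antennas $N$ must be $e^{\Omega(K)}$, and this suffices. More precisely, put $x=\min\{1,(\log N)/K\}$. For arrays of at least quadratic size, the average capacity per user lies between constant multiples of $\sqrt{x/\log(2/x)}$ and $x^{1/12}$. The upper bound holds for all codes and block lengths. It allows the antennas to be switched at every symbol and every node to know all directions of arrival. Only the carrier phases are hidden from the transmitters and the switches. The proof uses a small amount of side information, after which any noisy codeword obeys a Poincaré inequality. The bound extends to specular multipath and to randomly connected networks. For channel-independent switching we also show that the square-root scaling of blind interference alignment is optimal among all codes.

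## I. Introduction

Interference alignment [2]–[4] shows that the sum rate of $K$ interfering links can grow in proportion to $K$. The known schemes pay for this with very high signal-to-noise ratio (SNR), very large channel diversity, or precise channel state information (CSI) at the transmitters.

Leshem and Erez [1] found a way around all three costs in line-of-sight (LOS) channels. Their receiver connects two receive chains to two elements of a linear array. By Weyl's theorem, some spacing nearly nulls every interferer and preserves the desired signal. The method works at moderate SNR and needs only directional CSI at the receiver. Its cost is the array: the theorem in [1] gives no bound on its size, and matching $K$ phases by a search over spacings suggests a size exponential in $K$.

It is not evident that this cost is inherent. A receiver may switch antennas from symbol to symbol, and the transmitters may code across these switches. Blind interference alignment does so, and obtains about $\sqrt K/2$ degrees of freedom (DoF) from about $\sqrt K$ antenna modes [6], [7]. This is an exponential saving over nulling. One might therefore hope that channel-dependent switching, structured codes or directional feedback would give a linear sum rate with an array of polynomial size.

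We prove that they do not. At fixed SNR and with a fixed number of receive chains, every scheme that does not use the carrier phases for encoding or switching satisfies
$$
\text{sum rate}=O\big(K^{11/12}(\log KN)^{1/12}\big).
$$
Conversely, we give a scheme with one receive chain whose sum rate is of order $\sqrt{K\log N}$, up to a logarithmic factor that disappears when $\log N$ is proportional to $K$. Hence the sum capacity is linear in $K$ if and only if $\log N=\Omega(K)$.

To see what the converse must overcome, note that a switching schedule can carry arbitrarily many bits about the channel, so a union bound over schedules is useless. Moreover, second moments do not show whether nonlinear codes align. We first observe that the interference at a receiver *absorbs* a typical user: adding a fresh copy of that user's signal barely raises its entropy. The unknown phases extend this to small multiples of the signal, and a central limit theorem extends it to Gaussian noise with a related covariance. This turns absorption into an inequality between matrices. That inequality can be examined one pair of samples at a time, and a pair of samples involves only two antennas at each receiver.

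### A. Further related work

Li and Özgür [8] bounded the diversity needed by linear alignment schemes. Grokop, Tse and Yates [9] obtained linear sum rates in LOS channels from very large bandwidths, and showed that the bandwidth must grow with $K$. Özgür and Tse [10] obtained linear scaling at fixed SNR under phase fading. Scaling laws for opportunistic user selection appear in [11], [12].

Alignment by preset antenna switching is due to Gou, Wang and Jafar [5]. The converses in [6], [7] are restricted to linear schemes with preset schedules. The collapse of DoF under finite-precision CSI [13] concerns channels that the receiver does not control. We know of no earlier information-theoretic bound for the present model that is sublinear in $K$ when $N\ge K$.

Our conditioning lemma is in the spirit of Austin's decomposition of measures into concentrated pieces [15]. It uses the known link between convex envelopes and maximal correlation [16]. The continuity estimate for entropy is a variant of one by Polyanskiy and Wu [17], and the spectral step resembles Lovász's bound [18]. Our scheme combines the monomial precoders of [2] with a product of time slots as in [5].

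Section II defines the channel, and Section III specializes it to LOS propagation. Section IV states the main theorem and proves the converse. Section V gives the scheme. Section VI treats related models, and Section VII discusses what remains open.

## II. Interference Channel with Antenna Switching

There are $K\ge2$ transmitter–receiver pairs. Each transmitter has one antenna and average power at most $P\ge1$. Each receiver has $N$ antennas and $r$ receive chains. Logarithms are natural, $[N]=\{1,\dots,N\}$, and $e(z)=e^{j2\pi z}$.

The gain from transmitter $k$ to antenna $m$ of receiver $i$ is $\gamma_{ik}g_{ik}(m)$. We call $g_{ik}\in\mathbb C^N$ the *response* of the link and $\gamma_{ik}$ its *carrier phase*. Both stay constant during transmission.

In $T$ time slots, receiver $i$ takes $rT$ samples. Its *schedule* $\pi_i$ assigns an antenna $\pi_i(s)\in[N]$ to each sample $s$. Let $X_k\in\mathbb C^{rT}$ be the codeword of user $k$ with each symbol repeated $r$ times. Then
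$$
Y_i=\sum_{k=1}^K\gamma_{ik}D_{ik}X_k+Z_i,\qquad D_{ik}=\operatorname{diag}\big(g_{ik}(\pi_i(s))\big)_s, \tag{1}
$$
where $Z_i$ is white circularly symmetric Gaussian noise of unit variance. The selection model of [1] is the case in which a receiver uses the same $r$ antennas in every slot.

The carrier phases $\Gamma=(\gamma_{ik})$ are independent of each other and of the responses, and are uniform on the unit circle. The decoders know $\Gamma$ and all responses. The deterministic encoders and the schedules may depend on all responses, but not on $\Gamma$ or on the received signals. Selection rules that maximize the signal-to-interference-plus-noise ratio (SINR), such as those of [1], have this form.

For given responses, $C_{\rm sum}$ is the supremum of the sum rates achievable with vanishing error probability, averaged over messages, noise and $\Gamma$. By Fano's inequality, it suffices for a converse to bound $T^{-1}\sum_iI_i$, where
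$$
I_i=I(X_i;Y_i\mid\Gamma).
$$
Allowing a fixed error probability $\epsilon<1$ would cost only a factor $1/(1-\epsilon)$.

## III. Line-of-Sight Interference Channels

In the LOS channel each receiver has a linear array with elements one wavelength apart, and
$$
g_{ik}(m)=e(m\cos\theta_{ik}),
$$
where the directions $\theta_{ik}$ are independent and uniform on $[0,\pi]$. The converse uses only the following properties, for constants $b\ge1$ and $\kappa>0$.

- **A1.** The cross-link responses $g_{ik}$, $i\ne k$, are independent, and those at the same receiver are identically distributed.
- **A2.** $|g_{ik}(m)|\le b$ for all $i,k,m$.
- **A3.** The covariance $C_i=\mathbb E\,g_{ik}g_{ik}^H$, $k\ne i$, satisfies $C_i\succeq\kappa I$.

The density of $\cos\theta$ modulo 1 is at least $2/\pi$. So the LOS channel satisfies A1–A3 with $b=1$ and $\kappa=2/\pi$. Below, $c$ and $c'$ denote positive constants that depend only on $b$ and $\kappa$ and may change from line to line.

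For a matrix $\Sigma$ indexed by samples, let $\mathcal E_i\Sigma$ keep the entries $(s,t)$ with $\pi_i(s)=\pi_i(t)$ and set the others to zero. This is the block-diagonal part of $\Sigma$, with one block per antenna. Put $\tilde C_i(s,t)=C_i(\pi_i(s),\pi_i(t))$, and let $\circ$ denote the entrywise product. By A3 and the Schur product theorem,
$$
\tilde C_i\circ\Sigma\succeq\kappa\,\mathcal E_i\Sigma\qquad\text{whenever }\Sigma\succeq0. \tag{2}
$$

The randomness of the responses enters the converse only through the next lemma. For $\mathbf m,\mathbf m'\in[N]^K$, define the $K\times K$ matrix $M(\mathbf m,\mathbf m')$ with zero diagonal and
$$
M_{ik}(\mathbf m,\mathbf m')=g_{ik}(m_i)\overline{g_{ik}(m_i')}-C_i(m_i,m_i'),\qquad i\ne k.
$$

**Lemma 1.** *With probability at least $1-e^{-K}$, the operator norms satisfy*
$$
\|M(\mathbf m,\mathbf m')\|\le c\sqrt{K\log KN}\quad\text{for all }\mathbf m,\mathbf m'. \tag{3}
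$$

*Proof.* Fix $\mathbf m,\mathbf m'$. The entries of $M$ are independent and centered, with modulus at most $2b^2$. For unit vectors $v,v'$, Hoeffding's inequality gives
$$
\Pr(\operatorname{Re}v^HMv'>z)\le e^{-z^2/(8b^4)}.
$$
The unit sphere of $\mathbb C^K$ has a $1/4$-net with at most $9^{2K}$ points, and $\|M\|$ is at most twice the maximum of $\operatorname{Re}v^HMv'$ over this net. Take a union bound over the $9^{4K}N^{2K}$ choices of $v,v',\mathbf m,\mathbf m'$. ∎

## IV. The Limits of Eliminating Interference by Switching

**Theorem 1 (Main Theorem).** *Consider the LOS channel with $N\ge20^4K^2$, and put $x=\min\{1,(\log N)/K\}$. Then*
$$
c\sqrt{\frac{x}{\log(2/x)}}\ \le\ \frac{\mathbb E\,C_{\rm sum}}{K}\ \le\ c'\,rP^{1/3}x^{1/12}.
$$
*In particular, for fixed $P$ and $r$, we have $\mathbb E\,C_{\rm sum}=\Theta(K)$ if and only if $\log N=\Omega(K)$.*

The lower bound is proved in Section V. The upper bound comes from the following statement, which holds for every array size.

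**Theorem 2.** *Assume A1–A3. With probability at least $1-e^{-K}$, all codes and schedules satisfy*
$$
\frac1T\sum_{i=1}^KI_i\le c\,rP^{1/3}K^{11/12}(\log KN)^{1/12}.
$$

The interference-free bound $I_i/T\le r\log(1+b^2P)\le crP^{1/3}$ always holds. It covers the exceptional event in Theorem 2 and the case $x=1$, so the upper bound in Theorem 1 follows.

For the proof, fix the responses, a code and the schedules. Identify $\mathbb C^{rT}$ with $\mathbb R^n$, where $n=2rT$. Rescale so that the noise is a standard real Gaussian vector and $\mathbb E\|X_k\|^2\le nP$. The letters $Z,Z',\dots$ denote independent standard Gaussian vectors. All entropies and mutual informations are conditioned on $\Gamma$. We write $J(U)$ for the Fisher information matrix of $U$ given $\Gamma$, averaged over $\Gamma$.

We use three facts. In the first two, $U$ contains an independent nondegenerate Gaussian summand.

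**F1.** For independent $U,V,V'$, data processing gives
$$
h(U+V+V')-h(U+V)\le h(U+V')-h(U),\qquad J(U+V)\preceq J(U).
$$

**F2.** For an independent Gaussian $G$ with covariance $Q$, de Bruijn's identity and F1 give
$$
\tfrac12\operatorname{tr}\big(QJ(U+G)\big)\le h(U+G)-h(U)\le\tfrac12\operatorname{tr}\big(QJ(U)\big).
$$

**F3.** If $Z$ is independent of $(V,V')$ and $\mathbb E\|V-V'\|^2\le\varrho^2$, then
$$
h(V'+Z/\sqrt2)\le h(V+Z/\sqrt2)+\sqrt{2n}\,\varrho+\varrho^2.
$$

To prove F3, let $Y=V+Z/\sqrt2$ have density $p$, and let $Y'=V'+Z/\sqrt2$. The function $\log p(y)+\|y\|^2$ is convex, so
$$
-\log p(Y')\le-\log p(Y)-\langle\nabla\log p(Y),V'-V\rangle+\|V'-V\|^2.
$$
Take expectations, and use $h(Y')\le-\mathbb E\log p(Y')$ and $\mathbb E\|\nabla\log p(Y)\|^2\le2n$.

### A. The interference absorbs a typical user

Put
$$
B_i=\sum_{k\ne i}\gamma_{ik}D_{ik}X_k,\qquad U_i=B_i+Z/\sqrt2,\qquad L=\log(1+4b^2KP).
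$$

**Lemma 2.** *For each receiver $i$ there are numbers $\delta_{ik}\ge0$, with $\sum_{k\ne i}\delta_{ik}\le2L$, such that the following holds. If $X$ is an independent copy of $X_k$ and $a\in\mathbb C$ has $|a|\le2$, then*
$$
I(X;U_i+aD_{ik}X)\le n\delta_{ik}.
$$

*Proof.* Assign each interferer to one of two sets $S_1,S_2$ by a fair coin. With independent noises $Z^{(1)},Z^{(2)}$, put
$$
V_q=\sum_{k\in S_q}\gamma_{ik}D_{ik}X_k+\tfrac12Z^{(q)},\qquad q=1,2.
$$
Then $V_1+V_2$ has the law of $U_i$. For $|\omega|=1$, the quantity
$$
d_{kq}=I(X;V_q+\omega D_{ik}X)
$$
does not depend on $\omega$, because a common rotation of the phases preserves their law.

By F1, $d_{kq}$ can only increase if user $k$ is deleted from $V_q$. The resulting quantity does not depend on the coin of user $k$, and it equals $I(X_k;V_q)$ when $k\in S_q$. Averaging over the coins therefore gives
$$
\mathbb E\sum_{k\ne i}d_{kq}\le2\,\mathbb E\sum_{k\in S_q}I(X_k;V_q)\le2\,\mathbb E\,I\big((X_k)_{k\in S_q};V_q\big)\le nL.
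$$
The last two steps use the independence of the inputs and the power constraint.

Fix a partition with $\sum_k(d_{k1}+d_{k2})\le2nL$, and set $\delta_{ik}=(d_{k1}+d_{k2})/n$. Write $a=\omega_1+\omega_2$ with $|\omega_1|=|\omega_2|=1$. The two observations $V_q+\omega_qD_{ik}X$ are conditionally independent given $X$, and their sum is $V_1+V_2+aD_{ik}X$. The information that they carry about $X$ is at most $d_{k1}+d_{k2}$. ∎

### B. A Poincaré inequality after conditioning

A random vector $V$ has *Poincaré constant at most* $\Lambda$ if $\operatorname{Var}f(V)\le\Lambda\,\mathbb E\|\nabla f(V)\|^2$ for all smooth square-integrable $f$. A noisy codeword may have a huge Poincaré constant. A little side information removes this difficulty.

**Lemma 3.** *Let $X\in\mathbb R^n$ take finitely many values, with $\mathbb E\|X\|^2\le nP$, and let $\sigma>0$. There is a finite-valued $W$, jointly distributed with $X$, such that*
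$$
I(X;W)\le nP/\sigma^2
$$
*and, given any value of $W$, the vector $V=X+\sigma Z$ has Poincaré constant at most $2\sigma^2$.*

*Proof.* Choose $W$ to maximize $I(W;V)-\frac12I(W;X)$. Equivalently, write the law of $X$ as a mixture $\sum_wp_w\mu_w$ that minimizes
$$
\sum_wp_w\Big[h\big(\mu_w*\mathcal N(0,\sigma^2I)\big)-\tfrac12H(\mu_w)\Big].
$$
The bracket is continuous on a finite-dimensional simplex, so a finite minimizing mixture exists by Carathéodory's theorem. Comparison with a constant $W$ gives
$$
I(X;W)\le2I(W;V)\le2I(X;V)\le nP/\sigma^2.
$$

Now condition on $W=w$. Let $\psi(X)$ have mean zero, and split $\mu_w$ into the equal mixture of $(1+\epsilon\psi)\mu_w$ and $(1-\epsilon\psi)\mu_w$. The bracket changes on average by
$$
-\frac{\epsilon^2}{2}\Big(\mathbb E\big[\mathbb E(\psi\mid V)^2\big]-\tfrac12\mathbb E\psi^2\Big)+O(\epsilon^4).
$$
Minimality forces $\mathbb E[\mathbb E(\psi\mid V)^2]\le\frac12\mathbb E\psi^2$. The two conditional expectation operators are adjoint, so also
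$$
\operatorname{Var}\mathbb E(f(V)\mid X)\le\tfrac12\operatorname{Var}f(V).
$$
Given $X$, the vector $V$ is Gaussian. The Gaussian Poincaré inequality and the law of total variance then give
$$
\operatorname{Var}f(V)\le\sigma^2\,\mathbb E\|\nabla f(V)\|^2+\tfrac12\operatorname{Var}f(V).\qquad\blacksquare
$$

Fix $\sigma\ge1$. Apply Lemma 3 to each user separately, obtaining $W_k$, and put $\Sigma_{k,w}=\operatorname{Cov}(X_k\mid W_k=w)$. Testing the Poincaré inequality on linear functions shows that $\Sigma_{k,w}\preceq\sigma^2I$. Define
$$
\Sigma_k=\mathbb E\operatorname{Cov}(\gamma X_k\mid W_k,\gamma),\qquad J_i=J(B_i+Z),
$$
where $\gamma$ is an independent uniform phase. Both matrices commute with multiplication by complex scalars; for $J_i$ this follows by rotating all phases together. They also satisfy
$$
0\preceq J_i\preceq I,\qquad 0\preceq\Sigma_k\preceq\sigma^2I,\qquad\operatorname{tr}\Sigma_k\le nP. \tag{4}
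$$

### C. From absorption to a matrix inequality

We recall the following theorem of Courtade, Fathi and Pananjady [14]. *Let $V_1,\dots,V_\nu\in\mathbb R^n$ be i.i.d., with mean zero, identity covariance and Poincaré constant at most $\Lambda$. Then $\nu^{-1/2}\sum_lV_l$ can be coupled to a standard Gaussian vector with mean squared distance at most $n(\Lambda-1)/\nu$.*

**Lemma 4.** *For every integer $\nu\ge1$ and all $k\ne i$,*
$$
\operatorname{tr}\big(J_iD_{ik}\Sigma_kD_{ik}^{\mathsf T}\big)\le8b^2\sigma^2n\Big(\nu\delta_{ik}+\frac2{\sqrt\nu}\Big).
$$

*Proof.* Write $D=D_{ik}$ and $\tau=1/(2b\sigma)$. Fix $w$, and let $X^{(1)},\dots,X^{(\nu)}$ be independent samples of $X_k$ given $W_k=w$. Put
$$
U'=U_i+\tau\sigma DZ',\qquad S=\nu^{-1/2}\sum_lX^{(l)}+\sigma Z'.
$$
Repeated use of F1 gives
$$
h(U_i+\tau DS)-h(U')\le\nu\,I\big(X^{(1)};U_i+\tau\nu^{-1/2}DX^{(1)}\big). \tag{5}
$$
Conditioning an input on $W_k$ cannot increase, on average, the information that it sends through a channel. By Lemma 2, the average of (5) over $w$ is therefore at most $\nu n\delta_{ik}$.

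The vector $S$ is a normalized sum of $\nu$ independent copies of $X^{(1)}+\sigma Z$. Their covariance $Q=\Sigma_{k,w}+\sigma^2I$ lies between $\sigma^2I$ and $2\sigma^2I$. After centering and whitening, they have Poincaré constant at most 2. By [14], $S-\mathbb ES$ can be coupled to $\mathcal N(0,Q)$ with mean squared distance at most $2\sigma^2n/\nu$. After multiplication by $\tau D$, this distance is at most $n/(2\nu)$.

Let $G_w\sim\mathcal N(0,\Sigma_{k,w})$ be independent of everything else. Then F3 gives
$$
h(U'+\tau DG_w)\le h(U_i+\tau DS)+2n/\sqrt\nu. \tag{6}
$$

Finally, $U'+\tau DG_w$ is $U_i$ plus a Gaussian vector with covariance $\tau^2DQD^{\mathsf T}\preceq I/2$. Adding further independent Gaussian noise turns it into $B_i+Z$, so its Fisher information matrix is at least $J_i$. By F2,
$$
h(U'+\tau DG_w)-h(U')\ge\frac{\tau^2}2\operatorname{tr}\big(J_iD\Sigma_{k,w}D^{\mathsf T}\big). \tag{7}
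$$
Combine (5)–(7) and average over $w$. Both $J_i$ and $D$ commute with phase rotations, so the average of $\Sigma_{k,w}$ may be replaced by $\Sigma_k$. ∎

### D. Proof of Theorem 2

Assume (3), and put $y=(\log KN)/K$. If $y>1$, the interference-free bound proves the theorem. Otherwise choose
$$
\eta=P^{1/3}y^{1/12},\qquad\sigma^2=P/\eta,\qquad\nu=\lceil y^{-2/3}\rceil.
$$
Note that $\sigma\ge P^{1/3}\ge1$. Let $\bar\Sigma=K^{-1}\sum_k\Sigma_k$.

*Step 1: removing the responses.* View $J_i$ and $\Sigma_k$ as Hermitian matrices indexed by samples. Passing between the real and complex forms changes traces and squared Frobenius norms by the same factor 2. Write $\boldsymbol\pi(s)=(\pi_i(s))_i$. Then
$$
\sum_{i\ne k}\operatorname{tr}\Big(J_i\big(D_{ik}\Sigma_kD_{ik}^H-\tilde C_i\circ\Sigma_k\big)\Big)
=\sum_{s,t}\sum_{i,k}J_i(t,s)\,M_{ik}\big(\boldsymbol\pi(s),\boldsymbol\pi(t)\big)\,\Sigma_k(s,t).
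$$
For each pair $(s,t)$, the inner sum is a bilinear form in one of the matrices of Lemma 1. By (3), Cauchy–Schwarz and (4), the whole expression has modulus at most
$$
cK\sqrt y\,\Big(\sum_i\|J_i\|_F^2\Big)^{1/2}\Big(\sum_k\|\Sigma_k\|_F^2\Big)^{1/2}\le cK^2n\,\sigma\sqrt{Py}.
$$
This holds for every schedule and block length.

Now apply (2), Lemma 4 and Lemma 2. The missing terms with $k=i$ satisfy $\operatorname{tr}(J_i\mathcal E_i\Sigma_i)\le nP$. We obtain
$$
\frac1{Kn}\sum_i\operatorname{tr}(J_i\,\mathcal E_i\bar\Sigma)
\le c\Big[\sigma^2\Big(\frac{\nu L}K+\frac1{\sqrt\nu}\Big)+\sigma\sqrt{Py}+\frac PK\Big].
$$
Since $L\le cP^{1/3}Ky$, each term is at most $c\sigma^2P^{1/3}y^{1/3}=c\eta^3$. Thus
$$
\frac1{Kn}\sum_i\operatorname{tr}(J_i\,\mathcal E_i\bar\Sigma)\le c\eta^3. \tag{8}
$$

*Step 2: the desired signal is absorbed too.* Let $A=\bar\Sigma+\mu I$ with $\mu>0$. At receiver $i$, write $D=D_{ii}$ and $F=B_i+Z$. Introduce independent Gaussian vectors
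$$
G_0\sim\mathcal N(0,\eta^{-1}A),\qquad G_1\sim\mathcal N(0,\eta^{-2}\mathcal E_iA).
$$
Adding independent terms increases entropy, so
$$
I_i\le I(X_i;W_i)+h\big(F+D(\gamma_{ii}X_i+G_0+G_1)\mid W_i\big)-h(F).
$$
Remove $X_i$, $G_0$ and $G_1$ from the sum in turn. Data processing gives
$$
I_i\le I(X_i;W_i)+I(X_i;\gamma_{ii}X_i+G_0\mid W_i)+I(G_0;G_0+G_1)+\big[h(F+DG_1)-h(F)\big]. \tag{9}
$$

We bound the four terms.

1. The first is at most $nP/\sigma^2=n\eta$, by Lemma 3.
2. The second is at most $\frac\eta2\operatorname{tr}(\Sigma_iA^{-1})$, by the Gaussian maximum entropy bound and $\log\det(I+Q)\le\operatorname{tr}Q$. Its average over $i$ is at most $n\eta/2$.
3. The third is at most $\frac\eta2\operatorname{tr}(A(\mathcal E_iA)^{-1})$. This equals $n\eta/2$, because $(\mathcal E_iA)^{-1}$ is block diagonal.
4. On each block, $D$ acts as a complex scalar of modulus at most $b$. Hence $D(\mathcal E_iA)D^{\mathsf T}\preceq b^2\mathcal E_iA$. By F2, the last term is at most $\frac{b^2}{2\eta^2}\operatorname{tr}(J_i\mathcal E_iA)$.

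Average (9) over $i$, let $\mu\to0$, and use (8). This gives $K^{-1}\sum_iI_i\le cn\eta$. Since $n=2rT$, the theorem follows. ∎

**Remark 1.** Independence between receivers is needed only because the transmitters know the responses. Suppose instead that the code is fixed and each switch sees only its own receiver's responses. Then $\mathbb E I_i$ depends only on the law of those responses. The bound on $\sum_i\mathbb EI_i$ therefore holds under any dependence between receivers.

## V. Aligning Interference with a Given Array

We now return to the LOS channel and to complex notation. The scheme uses one receive chain.

**Theorem 3.** *Let $\ell,d$ be positive integers with $\ell^2d\le K$ and $(20\ell)^{4d}\le N$. Then*
$$
\mathbb E\,C_{\rm sum}\ge\ell d/2400.
$$

*Proof.* Activate $\ell$ groups of $q=\ell d$ users each. We first align the interference within a group, and then separate the groups.

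*One group.* Give each receiver $i$ an exponent vector $\alpha_i=(\alpha_{ik})_{k\ne i}$ of nonnegative integers with sum less than $d$. The number of such vectors is
$$
A=\binom{q+d-2}{d-1}\le(2e\ell)^d.
$$
Since also $q\le(2e\ell)^d$, the hypothesis gives $\sqrt N\ge10qA$.

Use $T_0=4\ell A^q$ slots, and draw all $\pi_i(s)$ independently and uniformly from $[N]$. For each $\alpha=(\alpha_1,\dots,\alpha_q)$, put
$$
\chi_\alpha=\Big(\prod_{i\ne k}D_{ik}^{\alpha_{ik}}\Big)\mathbf 1,\qquad\Sigma=\frac P{A^q}\sum_\alpha\chi_\alpha\chi_\alpha^H,
$$
where $\mathbf 1$ is the all-ones vector. Every user in the group sends a Gaussian signal with covariance $\Sigma$. The diagonal entries of $\Sigma$ equal $P$.

At receiver $i$, multiplication by $D_{ik}$ raises only the degree of $\alpha_i$. Allowing degree $d$ multiplies the number of exponent vectors by $(q+d-1)/d\le2\ell$. So the interference spans at most $2\ell A^q=T_0/2$ dimensions. Let $\Pi$ project onto the orthogonal complement of this span. User $i$ achieves
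$$
R_i=T_0^{-1}\log\det\big(I+\Pi D_{ii}\Sigma D_{ii}^H\Pi\big).
$$

To estimate this rate, write $\Sigma(s,t)=P\prod_i\varphi_i(\pi_i(s)-\pi_i(t))$, where
$$
\varphi_i(z)=A^{-1}\sum_{\alpha_i}e\Big(z\sum_{k\ne i}\alpha_{ik}\cos\theta_{ik}\Big).
$$
For $s\ne t$, the factors are independent. For a nonzero integer $z$, the standard Bessel function bound gives $|\mathbb E\,e(z\cos\theta)|\le1/(\pi\sqrt{|z|})$. Expanding the square and averaging over the schedule, we get
$$
\mathbb E\big|\varphi_i(\pi_i(s)-\pi_i(t))\big|^2\le\frac1A+\frac3{\sqrt N}\le\frac1A\Big(1+\frac{0.3}q\Big).
$$
Multiplying these bounds and summing over the entries gives
$$
\mathbb E\|\Sigma\|_F^2\le9\ell P^2T_0,\qquad
\mathbb E\|\mathcal E_i\Sigma-PI\|_F^2\le\frac{8\ell A}N P^2T_0\le\frac{P^2T_0}9. \tag{10}
$$
In the second estimate, the factor for receiver $i$ is replaced by $\Pr(\pi_i(s)=\pi_i(t))=1/N$.

The direction $\theta_{ii}$ is independent of $\Sigma$ and $\Pi$, and has the same law as the other directions. Averaging over it and using (2), (10) and $\operatorname{tr}\Pi\ge T_0/2$, we find
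$$
\mathbb E\operatorname{tr}(\Pi D_{ii}\Sigma D_{ii}^H)\ge\frac2\pi\,\mathbb E\operatorname{tr}(\Pi\,\mathcal E_i\Sigma)\ge\frac2\pi\Big(\frac12-\frac13\Big)PT_0\ge\frac{PT_0}{10}.
$$
For $z\ge0$ and $0\le\zeta\le1$, we have $\log(1+z)\ge\zeta z-\zeta^2z^2/2$. Apply this to the eigenvalues with $\zeta=1/(90\ell P)$. It follows that $\mathbb ER_i\ge1/(1800\ell)$.

*Separating the groups.* Index the slots by $[T_0]^\ell$, so that the signal space is $(\mathbb C^{T_0})^{\otimes\ell}$. Let $\Sigma^{(a)}$ be the covariance constructed for group $a$. Let $Q_a$ project onto its kernel, which has dimension at least $T_0(1-1/(4\ell))$.

Group $a$ transmits with covariance $\Sigma^{(a)}$ in factor $a$ and $Q_{a'}$ in every other factor $a'$. This respects the power constraint. Its receivers switch according to coordinate $a$ alone, and apply $Q_{a'}$ in every other factor. The channel at these receivers acts only on factor $a$, so the projections remove all other groups.

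What remains is a collection of parallel copies of the one-group channel. Their number is at least
$$
T_0^{\ell-1}\big(1-1/(4\ell)\big)^{\ell-1}\ge\tfrac34T_0^{\ell-1}.
$$
Each of the $\ell^2d$ active users thus has expected rate at least $1/(2400\ell)$. None of the rates depends on $\Gamma$, and $C_{\rm sum}$ is at least their sum for each realization of the schedule. ∎

*Proof of the lower bound in Theorem 1.* Put $z=c_0x/\log(2/x)$. For a small absolute constant $c_0$, we have $z\le1$ and $4z\log(20/\sqrt z)\le x$. Take
$$
d=\max\{1,\lfloor zK\rfloor\},\qquad\ell=\lfloor\sqrt{K/d}\rfloor.
$$
If $d=1$, then $(20\ell)^{4d}\le20^4K^2\le N$. Otherwise, since $u\log(20/\sqrt u)$ increases on $(0,1]$, we have $4d\log(20\ell)\le Kx\le\log N$. So Theorem 3 applies, and $\ell d\ge\frac12\sqrt{Kd}\ge cK\sqrt z$. ∎

**Remark 2.** The scheme above uses directional CSI at the transmitters. The method of [1] does not, and its array is larger only by a logarithmic factor in the exponent. To see this, let $Q=\lceil\pi\sqrt{2K}\rceil$. Dirichlet's theorem gives a spacing $\Delta\le Q^{K-1}$ for which every $\Delta\cos\theta_{ik}$, $k\ne i$, is within $1/Q$ of an integer. The beamformer $(1,-1)/\sqrt2$ then leaves interference power at most $P$. With probability at least $1/\pi$ the desired gain is at least 1, so that the SINR is at least $1/2$. Hence $\log N=(\frac12+o(1))K\log K$ gives a linear expected sum rate with two receive chains. By Theorem 2, no scheme can reduce this below order $K$.

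## VI. Multipath Channels and Related Interference Channel Models

Theorem 2 applies to specular multipath. Suppose that
$$
g_{ik}(m)=\sum_{p=1}^{L_0}a_p\,\omega_{ikp}\,e(m\cos\theta_{ikp}),\qquad\sum_pa_p^2=1,
$$
with fixed real amplitudes $a_p$, independent uniform directions and independent uniform phases $\omega_{ikp}$. Then A1–A3 hold with $b=\sqrt{L_0}$ and $\kappa=2/\pi$. The transmitters may know all of these parameters, provided that the common phase $\gamma_{ik}$ of each link stays hidden.

It also applies to randomly connected networks. Take $N=r=1$, and let each cross link be present independently with a fixed probability $p>0$, so that $b=1$ and $\kappa=p$. This is a finite-SNR version of topological interference management [19]. For fixed $P$, the sum capacity is $O(K^{11/12}(\log K)^{1/12})$ with high probability.

When nothing depends on the channel, absorption gives the correct exponent directly, and at every SNR.

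**Theorem 4.** *Let $K\ge4$. Suppose that the responses into each receiver, including the direct one, are i.i.d. and satisfy A2. Suppose also that the inputs and schedules are independent of the responses $g$. Then*
$$
\frac1T\sum_iI(X_i;Y_i\mid g,\Gamma)\le3\sqrt{rK}\,\log(1+rb^2KP).
$$

*Proof.* Condition throughout on $(g,\Gamma)$, and put $L'=\log(1+rb^2KP)$. Fix a receiver $i$, and write $H_k=\gamma_{ik}D_{ik}$ and $X_S=\sum_{k\in S}X_k$. Define
$$
f_i(S)=h\Big(\sum_{k\in S}H_kX_k+Z_i\Big)-h(Z_i),\qquad f_0(S)=h(X_S+Z_i/b)-h(Z_i/b).
$$
Both functions are increasing and submodular, by F1. The power constraint gives $f_i\le rTL'$. It gives $f_0\le TL'$, since the repeated codewords lie in a subspace of dimension $T$.

Let $S$ be a set of $s$ interferers, let $S'$ contain the remaining interferers, and put $F=\sum_{k\in S'}H_kX_k+Z_i$. By F1,
$$
\begin{aligned}
I(X_i;Y_i)&\le h(F+H_iX_i)-h(F)\\
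&\le\big[h(F+H_iX_S+H_iX_i)-h(F+H_iX_S)\big]+\sum_{k\in S}\big[h(F+H_iX_k)-h(F)\big].
\end{aligned}
$$
The first bracket is at most $f_0(S\cup\{i\})-f_0(S)$, by data processing and $\|H_i\|\le b$. For $k\in S$, the matrices $H_i$ and $H_k$ have the same law and are independent of $F$ and of the gains in $F$. So the $k$th bracket equals $f_i(S'\cup\{k\})-f_i(S')$.

For an increasing submodular function vanishing on the empty set, the average $u$th increment along a random ordering is at most its maximum divided by $u$. Averaging over $i$ and $S$ therefore gives
$$
\frac1{KT}\sum_iI(X_i;Y_i)\le\Big(\frac1{s+1}+\frac{rs}{K-s}\Big)L'.
$$
Take $s=\lfloor\sqrt{K/r}\rfloor\le K/2$. ∎

For $r=1$, this bounds the sum DoF of blind alignment by $3\sqrt K$ for all codes. Up to the constant, it extends the linear converses of [6], [7]. At fixed SNR it is tight up to the logarithm: with $d=1$, the inputs and schedules of Theorem 3 do not depend on the directions, and give average mutual information of order $\sqrt K$.

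## VII. Discussion

At fixed SNR, the quantity $(\log N)/K$ governs the capacity per user of an interference channel with antenna selection. Switching and coding raise the sum rate of a polynomial-size array to order $\sqrt K$. They cannot make it linear. The exponential array behind ergodic nulling is therefore a cost of the channel model itself.

The results leave three gaps. First, the exponents $1/2$ and $1/12$ in Theorem 1 do not match. We do not know the exact growth rate for subexponential arrays with channel-dependent switching.

Second, Theorem 2 depends polynomially on $P$. It is a finite-SNR statement and gives no bound on DoF.

Third, the proof of Lemma 2 needs the carrier phases to be hidden from the encoders and the switches. With exact phase knowledge, a lattice-like interference could absorb a signal without absorbing its small multiples. Whether a power-saving bound still holds in that case is not settled here.

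The constants are not optimized, and the scheme of Section V uses very long blocks. The theorems describe scaling with $K$, and do not conflict with the gains reported in [1] for four and six users.
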